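\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lem}[tm]{Lemma}
\newtheorem{rk}[tm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\ep{\varepsilon}
\def\la{\lambda}

\begin{document}

\title{Spreading speeds and the logarithmic delay in chemotaxis models with logistic source on $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate the invasion front of bounded solutions of
$$
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),& x\in\R^N,\\
\tau v_t=\Delta v-\la v+\mu u,& x\in\R^N,
\end{cases}
$$
where $\chi,a,b,\la,\mu>0$ and $\tau\ge0$. For $\tau=1$, Shen and Xue proved that the spreading speed is $2\sqrt a$ if $\chi\mu/b<4/N$. We weaken this condition to
$$
\chi\mu/b<2+2\sqrt{3+4\la/a},
$$
and show that the front issued from compactly supported data lies at
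$$
|x|=2\sqrt a\,t-\frac{N+2}{2\sqrt a}\ln t+O(1).
$$
For every $\chi>0$, the same holds when $\tau=0$, when $\tau$ is small, and when $\tau$ is large. For all values of the parameters, we prove that the front does not lag behind this position and that the minimal speed of traveling waves is $2\sqrt a$.
\end{abstract}

\section{Introduction and the statements of main results}

This paper studies spatial spreading in the Keller--Segel model \cite{KS} with logistic source,
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),& x\in\R^N,\\
\tau v_t=\Delta v-\la v+\mu u,& x\in\R^N,
\end{cases}
\end{equation}
where $\chi,a,b,\la,\mu>0$ and $\tau\ge0$. Here $u$ is the density of a population, and $v$ is the concentration of an attractant that the population secretes. The system is parabolic-parabolic if $\tau>0$ and parabolic-elliptic if $\tau=0$.

When $\chi=0$, the first equation is the Fisher-KPP equation. Its minimal wave speed and its spreading speed both equal $2\sqrt a$. By the work of Bramson \cite{Br} and G\"artner \cite{Ga}, the level sets of a solution with compactly supported initial function lie at $|x|=2\sqrt a\,t-\frac{N+2}{2\sqrt a}\ln t+O(1)$. The question is which of these properties survive when $\chi>0$, where there is no comparison principle.

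For $\tau=1$, Shen and Xue \cite{SX} proved that the spreading speed is $2\sqrt a$ if $b>N\chi\mu/4$. For $\tau=0$ and $N=1$, Salako, Shen and Xue \cite{SSX} proved this if $b>\chi\mu$ and $b\ge\big(1+\frac{(\sqrt a-\sqrt\la)_+}{2(\sqrt a+\sqrt\la)}\big)\chi\mu$. Salako and Shen \cite{SS} showed that the minimal wave speed is $2\sqrt a$ if $b>2\chi\mu$ and $\tau\ge\frac12(1-\la/a)_+$; see also \cite{He,Sh}. For $\tau=0$ and every $\chi>0$, Henderson and Rezek \cite{HR} constructed a wave with some speed $c\ge2\sqrt a$, and their simulations suggest that the minimal speed is always $2\sqrt a$. Strong repulsion, in contrast, does speed up the waves \cite{GHT}. Models with general nonlocal advection are studied in \cite{HH,IY}, and models with signal consumption in \cite{HSZ2}.

To state the results, let $X_1$ be the space of bounded uniformly continuous functions on $\R^N$, and let $X_2$ consist of those whose first derivatives also lie in $X_1$. A \emph{bounded solution} is a nonnegative global classical solution $(u,v)\in C([0,\infty);X_1\times X_2)$ with $\sup u<\infty$. Its initial value is denoted by $(u_0,v_0)$. If $\tau=0$, then $v=\mu(\la-\Delta)^{-1}u$, and all conditions on $v_0$ are to be omitted. The following is known from \cite[Theorems 1.3, 1.4 and Remark 1.3]{HSZ1} and \cite[Theorem 1.2]{SX0}.

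\begin{prop}\label{exist}
All nonnegative $(u_0,v_0)\in X_1\times X_2$ give rise to a unique bounded solution in each of these cases: $N\le2$; $\tau=0$ and $b>\frac{N-2}{N}\chi\mu$; $\tau=1$ and $b>\frac N4\chi\mu$.
\end{prop}

We treat the three types of initial functions of \cite{SX} together. Let $\xi\in S^{N-1}$, and let one of the following hold:
\begin{itemize}
\item[(I1)] $d(x)=|x|$, $n=N$, and $u_0\not\equiv0$;
\item[(I2)] $d(x)=x\cdot\xi$, $n=1$, and $\liminf_{x\cdot\xi\to-\infty}u_0(x)>0$;
\item[(I3)] $d(x)=|x\cdot\xi|$, $n=1$, and $\inf_{|x\cdot\xi|<r}u_0(x)>0$ for some $r>0$.
\end{itemize}
In each case we also require $u_0$ and $v_0$ to vanish where $d(x)$ is large. Put
$$
m(t)=2\sqrt a\,t-\frac{n+2}{2\sqrt a}\ln t,\qquad
\Theta(s)=\begin{cases}1+2\sqrt s,&0<s\le\frac14,\\ 2+2\sqrt{4s-1},&s>\frac14.\end{cases}
$$

\begin{tm}\label{spread}
There is $\tau_*>0$, depending only on $N$, $\chi\mu/b$ and $\la/a$, such that the following hold for every bounded solution of \eqref{main} with initial functions of type {\rm(I1)}, {\rm(I2)} or {\rm(I3)}.
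\begin{itemize}
\item[(1)] For all values of the parameters and every $R>0$,
$$
\liminf_{t\to\infty}\ \inf_{d(x)\le m(t)+R}\ \min\{u(x,t),v(x,t)\}>0.
$$
\item[(2)] Suppose that either
$$
{\rm(H1)}\quad \chi\mu<b\,\Theta(\tau+\la/a)\qquad\text{or}\qquad{\rm(H2)}\quad 0\le\tau\le\tau_*.
$$
Then
$$
\lim_{R\to\infty}\ \limsup_{t\to\infty}\ \sup_{d(x)\ge m(t)+R}\big(u(x,t)+v(x,t)\big)=0.
$$
\end{itemize}
In particular, under {\rm(H1)} or {\rm(H2)} the spreading speed is $2\sqrt a$.
\end{tm}

A \emph{traveling wave} of speed $c$ is a bounded positive solution of the form $(U,V)(x\cdot\xi-ct)$ with $\liminf_{z\to-\infty}U(z)>0$ and $U(+\infty)=0$.

\begin{tm}\label{wave}
For all $\chi,a,b,\la,\mu>0$ and $\tau\ge0$, the following hold.
\begin{itemize}
\item[(1)] There is a traveling wave of speed $2\sqrt a$, and none of smaller speed.
\item[(2)] Every traveling wave satisfies $\int_\R e^{\sqrt a\,z}U(z)\,dz=\infty$. Thus there are no pushed waves, that is, waves with $U(z)=O(e^{-kz})$ for some $k>\sqrt a$.
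\end{itemize}
\end{tm}

\begin{rk}\rm
\begin{itemize}
\item[(1)] For $\tau=1$, (H1) reads $\chi\mu/b<2+2\sqrt{3+4\la/a}$. This bound exceeds $5.46$, does not depend on $N$, and tends to infinity with $\la/a$. So Theorem \ref{spread} contains Theorems 1.2--1.4 of \cite{SX}, which require $\chi\mu/b<4/N$, and it reduces the error in the front position from $o(t)$ to $O(1)$. It also covers parameters for which the positive constant state is linearly unstable. For $\la=a$, instability occurs when $\chi\mu/b>4$, and (H1) allows $\chi\mu/b<2+2\sqrt7$.

\item[(2)] For $\tau=0$, Theorem \ref{spread} has no restriction on the parameters. It answers, for bounded solutions, the question in the title of \cite{SSX}. Theorem \ref{wave} confirms the observation of \cite{HR} on the minimal speed and extends it to all $\tau\ge0$.

\item[(3)] We expect Theorem \ref{spread}(2) to hold without (H1) or (H2), but we have not proved this. With the other parameters fixed, the values of $\tau$ left open lie in a compact subinterval of $(0,\infty)$. In particular, the case $\tau=1$ with large $\chi$ remains open. Theorem \ref{wave}(2) excludes a counterexample in the form of a pushed wave. Boundedness is a hypothesis outside the cases of Proposition \ref{exist}.

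\item[(4)] The upper bounds in \cite{SX} come from a pointwise inequality for $u+\frac{\chi}{2\mu}|\nabla v|^2$. We use exponential moments of $u$ instead, and the main new steps are Lemmas \ref{key} and \ref{sign}. Several other ideas are borrowed. Lemma \ref{small} rests on a Harnack inequality of the kind introduced in \cite{BHR} and used in \cite{HH,HSZ2}. The link between the logarithmic delay and the Dirichlet heat equation is that of \cite{HNRR}. Symmetrizing the interaction kernel is familiar from virial identities, as in \cite{BDP}. Slowly decaying weights are used for local bounds in \cite{HSZ1,HR}.
\end{itemize}
\end{rk}

Section 2 contains the proof of Theorem \ref{spread}(1), Section 3 that of Theorem \ref{spread}(2), and Section 4 that of Theorem \ref{wave}.

\section{Lower bounds of the front position}

In this section we prove Theorem \ref{spread}(1). Replace $(u,v)$ by $(\frac{\chi\mu}{a}u,\chi v)(x/\sqrt a,t/a)$. This turns $b$ into $b/(\chi\mu)$ and $\la$ into $\la/a$, and leaves $\tau$ unchanged. For the rest of the paper we may therefore assume that
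$$
a=\chi=\mu=1,\qquad m(t)=2t-\nu\ln t,\qquad \nu=\frac{n+2}{2}.
$$
In Sections 2 and 3, $(u,v)$ is a solution as in Theorem \ref{spread}. The letters $C,c$ denote positive constants, which may depend on this solution unless we say otherwise.

\subsection{Preliminary lemmas}

Let $G_r(x)=(4\pi r)^{-N/2}e^{-|x|^2/4r}$. For $R>0$ with $\tau R\le t$,
\begin{equation}\label{rep}
v(t)=e^{-\la R}G_R*v(t-\tau R)+\int_0^Re^{-\la r}G_r*u(t-\tau r)\,dr .
\end{equation}
This holds also for $\tau=0$, and shows that $v$ and $\nabla v$ are bounded. By interior H\"older and Schauder estimates, $\nabla u$, $D^2v$ and $D^3v$ are bounded for $t\ge t_0$, for each $t_0>0$. We have $\mathcal Lu=0$, where
$$
\mathcal Lw=w_t-\Delta w+\nabla v\cdot\nabla w-(1-\Delta v-bu)w .
$$
By the strong maximum principle, $u>0$ for $t>0$.

\begin{lem}\label{power}
For each $t_0>0$ there is $C$ such that, for $s\ge t_0$ and $h>0$,
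$$
u^2(s+h)\le e^{Ch}G_h*u^2(s),\qquad \sqrt{u(s+h)}\ge e^{-Ch}G_h*\sqrt{u(s)} .
$$
\end{lem}

\begin{proof}
For $p>0$,
$$
(u^p)_t-\Delta u^p=pu^p\big[(1-p)|\nabla\ln u|^2-\nabla v\cdot\nabla\ln u+1-\Delta v-bu\big].
$$
For $t\ge t_0$, the bracket is bounded above if $p=2$ and bounded below if $p=\frac12$. The claims follow by comparison with the heat equation.
\end{proof}

\begin{lem}\label{small}
There are $\theta\in(0,1)$ and $C$ such that
$$
v+|\nabla v|+|\Delta v|+bu\le C\big(u^\theta+e^{-\theta t}\big)\quad\text{in }\R^N\times[1,\infty).
$$
\end{lem}

\begin{proof}
Fix $(x,t)$. Let $R\ge1$ satisfy $H:=2(\tau+1)R\le t-1$, and put $f=u(\cdot,t-H)$. Let $|y-x|\le R+1$ and $t-\tau R\le s\le t$. Then $h=H-(t-s)\in[H/2,H]$, so $G_h\le2^{N/2}G_H$. We use Lemma \ref{power}, the Cauchy--Schwarz inequality, the identity
$$
\int G_H(y-w)^2\,G_H(x-w)^{-1}dw=e^{|x-y|^2/2H},
$$
and the bound $f^4\le C\sqrt f$. They give
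$$
u^2(y,s)\le Ce^{CR}(G_H*f^2)(y)\le Ce^{CR}\big((G_H*f^4)(x)\big)^{1/2}\le Ce^{CR}u^{1/4}(x,t).
$$
Since $\int_{|z|>R}G_r\le Ce^{-R/8}$ for $r\le R$, formula \eqref{rep} yields
$$
\sup_{B_1(x)}v(\cdot,t)\le C\big(e^{-cR}+e^{CR}u^{1/8}(x,t)\big).
$$
Let $\varrho=u(x,t)+e^{-t}$ and $R=\gamma\ln(1/\varrho)\le\gamma t$, where $\gamma>0$ is small and fixed. If $\varrho$ is small enough, this $R$ is admissible, and $\sup_{B_1(x)}v(\cdot,t)\le C\varrho^{3\theta}$ for some $\theta\in(0,1)$. Otherwise the same bound is trivial. We conclude by the interpolation inequality $\|v\|_{C^2}\le C\|v\|_{C^0}^{1/3}\|v\|_{C^3}^{2/3}$ on $B_1(x)$.
\end{proof}

Next we construct a subsolution. Write $r=d(x)$ and $z=r-m(t)$. For $z\ge0$ and large $t$, set $W=A\,\eta(z)$, where
$$
A=t^{-\nu}\exp\Big(t-\frac{r^2}{4t}-\frac{\delta(t)r}{t}\Big),\qquad
\delta(t)=1-t^{-1/2},\qquad \eta(z)=z-1+e^{-\theta z/2}.
$$
Note that
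\begin{equation}\label{A}
A=\exp\Big(-z-\frac{(z-\nu\ln t)^2}{4t}-\frac{\delta r}{t}\Big)\le e^{-z}.
\end{equation}

\begin{lem}\label{sub}
For each $C_0>0$ there are $T>1$ and $\kappa_0>0$ such that, for $0<\kappa\le\kappa_0$, $t\ge T$ and $z>0$,
$$
W_t-\Delta W-W+C_0\big((\kappa W)^\theta+e^{-\theta t}\big)(W+|\nabla W|)\le0 .
$$
\end{lem}

\begin{proof}
For large $t$ we have $1\le r/t\le2+z$. In all three cases, $\Delta=\partial_r^2+\frac{n-1}{r}\partial_r$ on functions of $r>0$. A computation gives
\begin{align*}
\frac{W_t-\Delta W-W}{A}={}&\frac{z\eta'-\eta}{t}+\eta'\Big(\frac{\nu+2\delta-\nu\ln t}{t}-\frac{n-1}{r}\Big)-\eta''\\
&-\eta\Big(\frac{\delta'r}{t}+\frac{\delta^2}{t^2}-\frac{(n-1)\delta}{rt}\Big).
\end{align*}
Here $0\le\eta\le z$, $\frac12\le\eta'\le1$, $z\eta'-\eta\le1$ and $\delta'=\frac12t^{-3/2}$. So for large $t$ the right side is at most
\begin{equation}\label{neg}
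-\frac{\theta^2}{4}e^{-\theta z/2}-\frac14t^{-3/2}\Big(1+\frac rt\eta\Big).
\end{equation}
Moreover, $W+|\nabla W|\le3A(1+\frac rt\eta)$ and $W\le ze^{-z}$. Hence the last term in the lemma, divided by $A$, is at most
$$
C\kappa^\theta(1+z)^3e^{-\theta z}+Ce^{-\theta t}\Big(1+\frac rt\eta\Big).
$$
This is absorbed by \eqref{neg} when $\kappa$ is small and $t$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{spread}(1)}

\begin{proof}
Fix a small $t_0>0$. By continuity in $X_1$, every $x$ lies within distance $d(x)_++C$ of a ball of fixed radius on which $u(\cdot,t_0)\ge c$. By Lemma \ref{power}, for each $h>0$ there is $c_h>0$ with
\begin{equation}\label{gauss}
u(x,t_0+h)\ge c_he^{-d(x)_+^2/h}\quad\forall\,x\in\R^N.
\end{equation}
Let $T$ be given by Lemma \ref{sub}, with $C_0$ the constant of Lemma \ref{small}. Put $\hat u(x,t)=u(x,t+t_0+3T)$, and let $\hat{\mathcal L}$ be the correspondingly shifted operator.

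By \eqref{gauss} with $h=4T$, we have $\kappa W\le\hat u$ at $t=T$ if $\kappa$ is small. Also $W=0$ on $z=0$. At every point of $\{z>0,\ t>T\}$ where $\hat u<\kappa W$, Lemmas \ref{small} and \ref{sub} give $\hat{\mathcal L}(\kappa W-\hat u)\le0$. The function $\kappa W-\hat u$ and the coefficients of $\hat{\mathcal L}$ are bounded. By the maximum principle, the set of such points is empty.

Now fix $R>0$. By \eqref{A}, $\hat u$ has a positive lower bound on $\{z=R,\ t\ge T\}$. By \eqref{gauss}, it also has one on $\{z\le R,\ t=T\}$. We may assume that $C_0e^{-\theta T}\le\frac12$. Then, by Lemma \ref{small}, a small constant $\kappa'>0$ satisfies $\hat{\mathcal L}\kappa'\le0$ wherever $\hat u<\kappa'$. The same argument gives $\hat u\ge\kappa'$ in $\{z\le R,\ t\ge T\}$.

Since $R$ is arbitrary and a time shift changes $m$ by a bounded amount, the claim for $u$ follows. The claim for $v$ follows from \eqref{rep}, which gives
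$$
v(x,t)\ge c\inf\{u(y,s):|y-x|\le1,\ t-\tau\le s\le t\}.\qedhere
$$
\end{proof}

\section{Upper bounds of the front position}

In this section we prove Theorem \ref{spread}(2). We first show that, against weights close to $e^{x_1-2t}$, the logistic term absorbs the chemotactic term. We then choose weights that detect the logarithmic delay. We write $\langle x\rangle=(1+|x|^2)^{1/2}$.

\subsection{Preliminary lemmas}

\begin{lem}\label{crude}
We have $u+\tau v+\tau|\nabla v|\le C\min\{1,e^{Ct-3d(x)}\}$. In particular, $\int u\,dx\le C(1+t)^N$ in case {\rm(I1)}.
\end{lem}

\begin{proof}
The weight $w_j=\min\{e^{3d},j\}$ satisfies $w_j(x)\le e^{3|x-y|}w_j(y)$. Let $f(t)=\|w_ju(t)\|_\infty$. Since $u$ and $\nabla v$ are bounded, Duhamel's formula gives
$$
f(t)\le Cf(s)+C\int_s^t(t-r)^{-1/2}f(r)\,dr,\qquad 0\le s\le t\le s+1,
$$
with $C$ independent of $j$. Hence $f(t)\le Ce^{Ct}$, and we let $j\to\infty$. For $\tau>0$, the bounds on $v$ and $\nabla v$ follow from \eqref{rep} with $R=t/\tau$.
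\end{proof}

\begin{lem}\label{absorb}
Let $0\le\tau\le1$. There are $C_1$, depending only on $N,b,\la$, and $T_0$, depending on the solution, such that
$$
\int_t^{t+1}\!\!\int_{B_1(x_0)}\big(u^2+|\nabla v|^2\big)\le C_1\quad\forall\,t\ge T_0,\ x_0\in\R^N.
$$
\end{lem}

\begin{proof}
Let $\omega=e^{-\beta\langle x-x_0\rangle}$, so that $|\nabla\omega|\le\beta\omega$ and $\Delta\omega\le\beta^2\omega$. Then $F=\int\omega(u+\frac{\beta\tau}{2}v^2)$ satisfies
\begin{align*}
F'&\le\int\omega\Big[(1+\beta^2)u+\beta u|\nabla v|-bu^2+\beta uv-\beta|\nabla v|^2-\beta\Big(\la-\frac{\beta^2}{2}\Big)v^2\Big]\\
&\le\int\omega\Big[2u-\frac b2u^2-\frac\beta2|\nabla v|^2-\frac{\beta\la}{2}v^2\Big]
\end{align*}
for small $\beta=\beta(b,\la)$. Thus $F'+\la F+c\int\omega(u^2+|\nabla v|^2)\le C$, where $c$ and $C$ depend only on $N,b,\la$. As $F(0)$ is bounded uniformly in $x_0$, the lemma follows.
\end{proof}

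Let $e_1$ be any unit vector in case (I1), $e_1=\xi$ in case (I2), and $e_1=\pm\xi$ in case (I3). Write $x=(x_1,x')$ with $x_1=x\cdot e_1$, so that $x_1\le d(x)$. No constant below depends on the choice of $e_1$.

For $0<\ep\le\frac12$, an \emph{$\ep$-weight} on $[t_1,t_2]$ is a function $\phi=e^{x_1-2t}\psi$, where $\psi$ is smooth and positive on $\R^N\times[t_1,t_2]$, is integrable in $x'$, and satisfies
$$
|\psi_t|+|\nabla\psi|+|D^2\psi|\le\ep\psi .
$$
By Lemma \ref{crude}, $\phi(u+\tau v+\tau|\nabla v|)$ is integrable, which justifies the integrations by parts below. With $\mathcal M\phi=\phi_t+\Delta\phi+\phi$, we have
\begin{equation}\label{moment}
\frac{d}{dt}\int\phi u=\int u\,\mathcal M\phi+\int u\nabla\phi\cdot\nabla v-b\int\phi u^2 .
\end{equation}

\begin{lem}\label{key}
There is $\tau_*=\tau_*(N,b,\la)>0$ with the following property. If {\rm(H1)} or {\rm(H2)} holds, then there are $\ep,T_0,C>0$ and $\gamma\ge0$ such that $E_\phi(t)=\int\phi\,(u+\gamma\tau v^2)\,dx$ satisfies
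$$
E_\phi(t_2)\le C\Big(E_\phi(t_1)+\int_{t_1}^{t_2}\!\!\int u\,(\mathcal M\phi)_+\Big)
$$
for all $t_2\ge t_1\ge T_0$ and all $\ep$-weights $\phi$ on $[t_1,t_2]$.
\end{lem}

\begin{proof}
Put $s=\tau+\la$. There are three cases.

\medskip\noindent
{\it Case 1: {\rm(H1)} holds, $\tau>0$ and $s>\frac14$.} By (H1) we can choose $\sigma$ with
$$
\tfrac12<\sigma<\tfrac12+\sqrt{s-\tfrac14},\qquad 4b\sigma>1 .
$$
Then $2\alpha:=s-\frac12-\sigma^2+\sigma>0$. Let $q=\nabla v+\sigma ve_1$. We have
\begin{align*}
\frac\tau2\frac{d}{dt}\int\phi v^2&=\int\phi\big(uv-|\nabla v|^2-\la v^2\big)+\frac12\int(\tau\phi_t+\Delta\phi)v^2,\\
\int\phi|q|^2&=\int\phi|\nabla v|^2+\int(\sigma^2\phi-\sigma\phi_{x_1})v^2 .
\end{align*}
Up to errors $O(\ep)$, the ratios $\phi_t/\phi$, $\phi_{x_1}/\phi$ and $\Delta\phi/\phi$ equal $-2$, $1$ and $1$. Adding the two identities, we get for small $\ep$
$$
\frac\tau2\frac{d}{dt}\int\phi v^2\le\int\phi\big(uv-|q|^2-\alpha v^2\big).
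$$
On the other hand,
$$
u\nabla\phi\cdot\nabla v=u\nabla\phi\cdot q-\sigma\phi_{x_1}uv\le\phi\big[(1+\ep)u|q|-(1-\ep)\sigma uv\big].
$$
Therefore
\begin{align*}
\frac{\sigma\tau}{2}\frac{d}{dt}\int\phi v^2+\int u\nabla\phi\cdot\nabla v
&\le\int\phi\big[(1+\ep)u|q|-\sigma|q|^2+\ep\sigma uv-\alpha\sigma v^2\big]\\
&\le\Big(\frac{(1+\ep)^2}{4\sigma}+\frac{\ep^2\sigma}{4\alpha}\Big)\int\phi u^2 .
\end{align*}
The last coefficient is below $b$ for small $\ep$. By \eqref{moment}, $E_\phi'\le\int u\,\mathcal M\phi$ with $\gamma=\sigma/2$.

\medskip\noindent
{\it Reduction for the other two cases.} Take $\gamma=0$. Let $\tilde u=u$ for $t_1\le t\le t_2$, and $\tilde u=0$ otherwise. Set
$$
g(z,r)=\frac{e^{-\la r}}{2r}G_r(z),\qquad
w(x,t)=-\int_0^\infty\!\!\int z\,g(z,r)\,\tilde u(x-z,t-\tau r)\,dz\,dr .
$$
By \eqref{rep}, $|\nabla v-w|\le Ce^{-c(t-t_1)}$ on $[t_1,t_2]$, and $\nabla v=w$ if $\tau=0$. It suffices to prove, whenever $t_2\ge t_1+1$, that
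\begin{equation}\label{goal}
Q:=\int_{t_1+1}^{t_2}\!\int u\nabla\phi\cdot w\le bD,\qquad D:=\int_{t_1}^{t_2}\!\!\int\phi u^2 .
\end{equation}
Indeed, apply \eqref{goal} with $t$ in place of $t_2$, and use $|\nabla v|\le C$ on $[t_1,t_1+1]$. Then \eqref{moment} gives, for $t_1\le t\le t_2$,
$$
E_\phi(t)\le E_\phi(t_1)+\int_{t_1}^{t_2}\!\!\int u(\mathcal M\phi)_++C\int_{t_1}^te^{-c(t'-t_1)}E_\phi(t')\,dt',
$$
and Gronwall's inequality proves the lemma.

Let $\zeta(z,r)\in C_c^\infty(\R^N\times(0,\infty))$ be even in $z$, with $0\le\zeta\le1$. Write $Q=Q_1+Q_2$ according to $g=(1-\zeta)g+\zeta g$. The definition of an $\ep$-weight gives
\begin{align*}
-z\cdot\nabla\phi(x,t)&\le(\ep|z|-z_1)_+\,\phi(x,t),\\
\phi(x,t)&\le e^{z_1+\ep|z|-(2-\ep)\tau r}\phi(x-z,t-\tau r)\qquad(t-\tau r\ge t_1).
\end{align*}
We apply the second inequality to one factor $\sqrt{\phi(x,t)}$ and then use the Cauchy--Schwarz inequality in $(x,t)$. This gives
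\begin{equation}\label{Q1}
Q_1\le D\iint(1-\zeta)J_\ep\,dz\,dr,\qquad
J_\ep=(\ep|z|-z_1)_+\,g\,e^{\frac12(z_1+\ep|z|-(2-\ep)\tau r)} .
\end{equation}
Fix $\ep_0\in(0,\frac12]$ with $2\ep_0^2<\la$. For $\ep\le\ep_0$ and all $\tau\ge0$, we have $J_\ep\le\bar J:=2|z|g\,e^{\ep_0|z|}$. The function $\bar J$ is integrable, because $\ep_0|z|\le\frac{|z|^2}{8r}+2\ep_0^2r$.

\medskip\noindent
{\it Case 2: {\rm(H1)} holds and $s\le\frac14$.} Take $\zeta=0$. The Green function of $s-\partial_{z_1}^2$ on $\R$ is $e^{-\sqrt s|z_1|}/(2\sqrt s)$. Integrating first in $z'$ and $r$, we find
$$
\lim_{\ep\to0}\iint J_\ep=\iint J_0=\int_{-\infty}^0\frac12e^{\sqrt s\,z_1}e^{z_1/2}dz_1=\frac1{1+2\sqrt s}<b .
$$
So \eqref{goal} holds for small $\ep$.

\medskip\noindent
{\it Case 3: {\rm(H2)} holds.} This case includes $\tau=0$, and in it all constants $C$ depend only on $N,b,\la$. Fix $\zeta$ with $\iint(1-\zeta)\bar J\le b/2$, so that $Q_1\le bD/2$ by \eqref{Q1}. Let $\zeta$ be supported in $B_R\times(0,R)$, where $R\ge1$. Assume that $\tau R\le1$, and let $T_0$ be as in Lemma \ref{absorb}. Write $Q_2=Q_3+Q_4$, where $Q_3$ is obtained from $Q_2$ by replacing $\tilde u(x-z,t-\tau r)$ with $u(x-z,t)$.

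The kernel $g_0(z)=\int\zeta g\,dr$ is nonnegative, even, bounded and supported in $B_R$. Exchanging $x$ and $y=x-z$ gives
$$
Q_3=-\frac12\int_{t_1+1}^{t_2}\!\iint\big(\nabla\phi(x)-\nabla\phi(y)\big)\cdot(x-y)\,g_0(x-y)\,u(x)u(y)\,dx\,dy\,dt .
$$
Since $D^2\phi\ge\phi\,(e_1\otimes e_1-2\ep I)\ge-2\ep\phi I$, we have for $|x-y|\le R$
$$
\big(\nabla\phi(x)-\nabla\phi(y)\big)\cdot(x-y)\ge-C\ep\sqrt{\phi(x)\phi(y)} .
$$
Hence $Q_3\le C\ep D$.

Next, $Q_4=\int_{t_1+1}^{t_2}\int u\nabla\phi\cdot\rho$, where
$$
\rho(\cdot,t)=\int_0^Rf_r*\big(u(t)-u(t-\tau r)\big)\,dr,\qquad f_r(z)=z\,\zeta(z,r)g(z,r).
$$
The equation for $u$ gives
$$
\partial_t(f_r*u)=\Delta f_r*u-\sum_j\partial_jf_r*(u\,\partial_jv)+f_r*(u-bu^2).
$$
By the Cauchy--Schwarz inequality and Lemma \ref{absorb},
$$
|\rho(x,t)|\le C\int_{t-\tau R}^t\int_{B_R(x)}u\,(1+u+|\nabla v|)\le C\Big(\int_{t-\tau R}^t\int_{B_R(x)}u^2\Big)^{1/2}.
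$$
On $B_R(x)\times[t-1,t]$, the weight $\phi$ varies by a bounded factor. Fubini's theorem therefore gives $\int_{t_1+1}^{t_2}\int\phi|\rho|^2\le C\tau D$, so $Q_4\le C\sqrt\tau D$.

Altogether $Q\le(\frac b2+C\ep+C\sqrt\tau)D$. This proves \eqref{goal} once $\ep$ and $\tau_*$ are small in terms of $N,b,\la$.
\end{proof}

\subsection{Proof of Theorem \ref{spread}(2)}

\begin{proof}
Let $\ep$ and $T_0$ be as in Lemma \ref{key}. For $0<\beta\le\frac12$, let $\Gamma_j(\cdot,s)$ solve the heat equation in $\R^j$ with initial function $e^{-\beta\langle\cdot\rangle}$, and let $\Gamma_0=1$. Differentiating under the convolution gives
$$
|\partial_s\Gamma_j|+|\nabla\Gamma_j|+|D^2\Gamma_j|\le C(j)\beta\,\Gamma_j .
$$
Moreover, $\int\Gamma_j$ is constant in $s$, and $\Gamma_j\le C(j,\beta)(1+s)^{-j/2}$.

Fix a smooth nondecreasing function $h_0$ with $h_0=\frac12$ on $(-\infty,0]$ and $h_0(z)=z$ on $[1,\infty)$. Put $h(z)=h_0(\beta z)/\beta$. Then $|h'|+|h''|\le C\beta h$ with an absolute constant $C$, and $h(z)=z$ for $z\ge1/\beta$.

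Let $\bar x\in\R^N$, and choose $e_1$ so that $\bar x_1=d(\bar x)$. Let $T\ge2T_1$, where $T_1\ge\max\{T_0,2\}$. Set
$$
y=x_1-2t,\qquad z=y+(N+2)\ln t,\qquad Y=y+\nu\ln T,
$$
and define $\phi_i=e^y\,\Omega\,p_i(y,t)$, where $\Omega=\Gamma_{N-1}(x'-\bar x',T-t)$ and
$$
p_1=(1+t^{-1/2})\big(h(z)+\sqrt{h(z)}\big),\qquad p_2=h(Y)\,\Gamma_3\big((Y,0,0),T-t\big).
$$
Fix $\beta$ small and then $T_1$ large, so that $\phi_1$ and $\phi_2$ are $\ep$-weights on $[T_1,T]$. These choices, and the constants below, do not depend on $T$ or $\bar x$. Since $\Omega$ solves the backward heat equation,
$$
\mathcal M\phi_i=e^y\,\Omega\,(\partial_t+\partial_y^2)p_i ,
$$
where $\partial_t$ is taken at fixed $y$.

\medskip\noindent
{\it Step 1: the interval $[T_1,T/2]$.} For $z\ge1/\beta$,
$$
(\partial_t+\partial_y^2)p_1\le-\frac12t^{-3/2}z-\frac14z^{-3/2}+\frac{3(N+2)}{t}\le-\frac14t^{-9/10}+\frac{3(N+2)}{t}.
$$
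The second inequality follows by distinguishing $z\ge t^{3/5}$ and $z\le t^{3/5}$. The right side is negative if $T_1$ is large. For $z\le1/\beta$ we have $(\partial_t+\partial_y^2)p_1\le C$. Hence
$$
\int u(\mathcal M\phi_1)_+\le Ct^{-N-2}\int_{\{z\le1/\beta\}}e^z\,\Omega u\,dx\le Ct^{-2}\,T^{-(n-1)/2}.
$$
In case (I1), the last inequality follows from $\Omega\le CT^{-(N-1)/2}$ and $\int u\le Ct^N$. In the other cases it follows from $u\le C$ and $\int\Omega\,dx'=C$. The same bounds on $\Omega$ and Lemma \ref{crude} give $E_{\phi_1}(T_1)\le CT^{-(n-1)/2}$. By Lemma \ref{key},
\begin{equation}\label{half}
E_{\phi_1}(T/2)\le CT^{-(n-1)/2}.
\end{equation}

\noindent
{\it Step 2: the interval $[T/2,T]$.} At $t=T/2$ we have $Y\le z$, because $2\nu\le N+2$ and $T\ge4$. So $\phi_2\le CT^{-3/2}\phi_1$ at that time, and \eqref{half} gives $E_{\phi_2}(T/2)\le CT^{-\nu}$.

As $\Gamma_3$ is radial, $Y\Gamma_3((Y,0,0),s)$ solves the heat equation on the line. Hence $\mathcal M\phi_2=0$ for $Y\ge1/\beta$. For $Y\le1/\beta$ we have $(\partial_t+\partial_y^2)p_2\le C(1+T-t)^{-3/2}$. Since $e^y=T^{-\nu}e^Y$ and $u\le C$,
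$$
\int u(\mathcal M\phi_2)_+\le CT^{-\nu}(1+T-t)^{-3/2}.
$$
Lemma \ref{key} now gives $E_{\phi_2}(T)\le CT^{-\nu}$. At $t=T$ we have $Y=x_1-m(T)$, and so
$$
\int e^{Y}h(Y)\,e^{-\beta\langle Y\rangle-\beta\langle x'-\bar x'\rangle}\,u(x,T)\,dx\le C .
$$

\noindent
{\it Step 3: the pointwise bound.} Suppose that $d(\bar x)\ge m(T)$. Since $\nabla u$ is bounded, $u(\cdot,T)\ge\frac12u(\bar x,T)$ on a ball of radius $c\,u(\bar x,T)\le1$ around $\bar x$. As $\beta\le\frac12$, Step 2 gives
$$
u(\bar x,T)^{N+1}\le C\int_{B_1(\bar x)}u(x,T)\,dx\le Ce^{-(d(\bar x)-m(T))/2}.
$$
This proves the claim for $u$. The claim for $v$ follows from Lemma \ref{small}.
\end{proof}

\section{The minimal wave speed}

In this section we prove Theorem \ref{wave}. From now on $c$ denotes a speed. The profile of a wave solves
\begin{equation}\label{ode}
U''+cU'-(UV')'+U-bU^2=0,\qquad V=K*U .
\end{equation}
Here $K$ is the Green function of $-\partial_z^2-\tau c\,\partial_z+\la$, namely
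$$
K(s)=\frac{1}{p+q}\begin{cases}e^{-ps},&s\ge0,\\ e^{qs},&s<0,\end{cases}
\qquad p,q>0,\quad pq=\la,\quad p-q=\tau c .
$$

\subsection{Preliminary lemmas}

For steady profiles, the chemotactic term has the favorable sign for all parameters.

\begin{lem}\label{sign}
Let $c\ge0$ and $k>0$. If $U\ge0$ is bounded, $\int e^{kz}U<\infty$ and $V=K*U$, then $\int e^{kz}UV'\le0$.
\end{lem}

\begin{proof}
Let $F=e^{kz/2}U\in L^2(\R)$ and $A(s)=\int F(z)F(z-s)\,dz$. Then $A$ is even and nonnegative. With $q'=q+k/2$ and $p'=p-k/2$,
$$
(p+q)\int e^{kz}UV'=\int_0^\infty\big(qe^{-q's}-pe^{-p's}\big)A(s)\,ds .
$$
Both terms on the right converge, since $\int e^{kz}U\,(|K'|*U)<\infty$. If $p'\le q'$, the integrand is nonpositive, because $q\le p$.

If $p'>q'$, we use $q<q'$ and $p>p'$ to bound the integral by $H(q')-H(p')$, where
$$
H(\gamma)=\int_0^\infty\gamma e^{-\gamma s}A(s)\,ds=\int_\R\frac{\gamma^2}{\gamma^2+\omega^2}|\hat F(\omega)|^2d\omega
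$$
and $\hat F$ is the unitary Fourier transform. As $H$ is nondecreasing, the claim follows.
\end{proof}

\begin{lem}\label{slab}
Let $1\le c<2$ and $c^2/4+\pi^2/\ell^2<1$. Then \eqref{ode} has a solution in $I=(-\ell,0)$ such that $U$ is continuous on $\R$, positive in $I$, and zero outside $I$. Moreover, $\|U\|_{C^2(\bar I)}+\|V\|_{C^2(\R)}\le C$ with $C$ independent of $c$ and $\ell$.
\end{lem}

\begin{proof}
Let $P$ be the cone of nonnegative continuous functions vanishing outside $I$, with the supremum norm. For $U\in P$ and $V=K*U$, let $W=S(U)$ solve
$$
-W''-cW'+(WV')'+bUW=U\ \text{ in }I,\qquad W=0\ \text{ on }\partial I .
$$
The adjoint operator has zero-order coefficient $bU\ge0$, so this problem has a nonnegative Green function. Thus $S:P\to P$ is well defined, continuous and compact.

Suppose that $U=\sigma S(U)$ with $0\le\sigma\le1$. Then $U$ solves \eqref{ode} with growth term $\sigma U$ in place of $U$. Test this equation with $\omega=e^{-\beta\langle z-z_0\rangle}$. Since $U'(0)\le0\le U'(-\ell)$, Young's convolution inequality gives
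$$
b\int\omega U^2\le C\int\omega U+\beta\int\omega U|V'|\le C\int\omega U+\beta\,\big\|e^{\beta|\cdot|/2}K'\big\|_{L^1}\int\omega U^2 .
$$
For small $\beta$, this bounds $U$ in $L^2$ on unit intervals. Hence $V$ and $V'$ are bounded.

Let $F=U'+(c-V')U$. On each unit subinterval of $I$, the derivative $F'=bU^2-\sigma U$ is bounded in $L^1$, and the integral of $F$ against a fixed bump function is bounded. So $F$ is bounded, and $U'$ is bounded in $L^1$ on unit intervals. Bounds on $U$, $U'$, $V''$ and $U''$ follow in turn. All of them are uniform in $\sigma$, $c$ and $\ell$.

By homotopy invariance, the fixed point index of $S$ on large balls of $P$ is $1$. By \cite[Lemma 13.1]{Am}, the index on small balls is $0$ provided that $S(0)=0$ and the right derivative $S'_+(0)$ has an eigenvector in $P$ with eigenvalue above $1$, but none with eigenvalue $1$. Here $S'_+(0)=(-\partial_z^2-c\,\partial_z)^{-1}$, and its only eigenvalue with an eigenvector in $P$ is $(c^2/4+\pi^2/\ell^2)^{-1}>1$. So $S$ has a nonzero fixed point, which is positive in $I$ by the strong maximum principle.
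\end{proof}

\subsection{Proof of Theorem \ref{wave}}

\begin{proof}
We begin with an observation. Let $U_j\ge0$ be uniformly bounded on $\R$. Suppose that they are positive solutions of \eqref{ode} on intervals exhausting $\R$, with speeds $c_j\to c$, and that $U_j(0)\to0$. By Harnack's inequality, $U_j\to0$ locally uniformly, and so $V_j\to0$ in $C^2_{\rm loc}$. Along a subsequence, $U_j/U_j(0)$ then converges in $C^1_{\rm loc}$ to a positive solution of
$$
W''+cW'+W=0\ \text{ on }\R,\qquad W(0)=1 .
$$
No such solution exists if $|c|<2$. If $c=2$, then $W=e^{-z}$. If $c\le-2$, then $W'(0)>0$.

\medskip
(1) Given a wave, apply the observation to its translates by points $z_j\to\infty$ with $U'(z_j)\le0$. This shows that its speed is at least $2$.

For the solutions of Lemma \ref{slab}, the observation has two consequences, both by contradiction. First, for fixed $c$, $\liminf_{\ell\to\infty}U(-\ell/2)>0$. Second, there is $\delta>0$ such that, if $c\ge2-\delta$, $z\in I$ and ${\rm dist}(z,\partial I)\ge1/\delta$, then
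\begin{equation}\label{steep}
U(z)\le\delta\quad\Longrightarrow\quad U'(z)\le-\tfrac12U(z).
\end{equation}
Let $c_j\uparrow2$. By these two facts, we can choose $\ell_j\ge j$ so large that the corresponding solution $U_j$ exceeds $\delta$ somewhere in $[-\frac34\ell_j,-\frac12\ell_j]$. Let $z_j\ge-\frac34\ell_j$ be the largest point where $U_j=\delta$.

Test \eqref{ode} with $e^{c_jz/2}$. The boundary terms have the favorable sign, as in Lemma \ref{slab}. So Lemma \ref{sign} gives
$$
b\int_{-\ell_j}^0e^{c_jz/2}U_j^2\le\Big(1-\frac{c_j^2}{4}\Big)\int_{-\ell_j}^0e^{c_jz/2}U_j\longrightarrow0 .
$$
Since the $U_j$ are uniformly Lipschitz, this forces $z_j\to-\infty$. A subsequence of $U_j(z_j+\cdot)$ therefore converges to a bounded solution $U$ of \eqref{ode} on $\R$, with $c=2$ and $U(0)=\delta$. It is positive by the strong maximum principle. By \eqref{steep}, $U\le\delta e^{-z/2}$ for $z\ge0$ and $U\ge\delta$ for $z\le0$. Thus $(U,K*U)$ is a traveling wave of speed $2$.

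\medskip
(2) Suppose that a wave satisfies $\int e^zU<\infty$. Its speed $c$ is at least $2$ by part (1). Test \eqref{ode} with $e^z$ times a cutoff function, and remove the cutoff. By Lemma \ref{sign},
$$
b\int e^zU^2=(2-c)\int e^zU+\int e^zUV'\le0 ,
$$
which contradicts $U>0$.
\end{proof}

\end{document}
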